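# Exact and Nearly Most Powerful Differentially Private Tests of Fisher's Sharp Null Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomized experiments often record a confidential binary outcome. Testing Fisher's sharp null under differential privacy (DP) is then complicated by the fact that the randomization distribution depends on the total number of successes, which is also confidential. Sun and Reiter (2025) add noise to the success counts in both arms and calibrate conservatively. We show that the total needs no noise of its own. We add Laplace noise of rate $\lambda$ to the treated count and compare it with the exact, confidential critical value. This test has size exactly $\alpha$ and satisfies $\epsilon$-DP with $e^\epsilon-1=q(e^\lambda-1)$, where $q$ is the share of units in the larger arm. The relation is sharp, and the guarantee extends to bounded outcomes and stratified designs. In every balanced design, the test is at least as powerful as every valid $(\epsilon-5\epsilon^2/8)$-DP test against every monotone alternative. No test improves on the order $\epsilon^2$. For any allocation, it has the largest limiting power averaged over nearby baseline counts. In this sense it strictly outperforms all tests based on the two noisy counts, unless the noise is negligible. We also determine when the averaging can be dropped.

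## 1 Introduction

The Fisher randomization test (FRT) asks whether a treatment changed the outcome of any unit in an experiment (Fisher, 1935). Its validity rests only on the random assignment. For binary outcomes in a completely randomized experiment, it compares the number of treated successes with a hypergeometric distribution determined by the total number of successes.

When outcomes are confidential, one may require the reported decision to satisfy differential privacy (Dwork et al., 2006). Both the statistic and its reference distribution then depend on protected data. Sun and Reiter (2025) release a noisy success count for each arm and calibrate against the worst possible total, either globally or within a confidence set. Their Theorems 4.4 and 4.6 show that the resulting tests have Type I error at most $\alpha$. They leave open how much power is attainable.

Optimal private tests are known for one binomial proportion (Awan and Slavković, 2018), and asymptotically efficient ones for simple and monotone likelihood ratio hypotheses (Chen et al., 2026). Two earlier works are closest to ours. Awan and Vadhan (2023) show that the two-proportion problem has no uniformly most powerful unbiased private test in general. They bound attainable power by a "semi-private" test, which conditions on the total and does not meet the privacy requirement. They also give a private test with approximate level, which in simulations beats all $(\epsilon/\sqrt2)$-DP tests. Kim and Schrab (2026) obtain finite-sample validity by comparing a noisy statistic with a confidential permutation quantile; see also Kim (2026). They pay for the quantile by doubling the noise scale.

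We also use a confidential quantile, and we show that the doubling is unnecessary to first order in $\epsilon$. When one outcome changes, the quantile of the noise-smoothed randomization distribution moves by nearly the same amount as its mean. This gives a test of exact size with a sharp privacy guarantee (Theorem 3.2). In balanced designs, it closes the gap to the semi-private benchmark up to $O(\epsilon^2)$ in the privacy budget (Theorem 4.1). For general allocations, it is asymptotically optimal and strictly improves on the tests of Sun and Reiter when the noise matters (Theorem 4.3). Propositions 4.2 and 4.4 show that the qualifications in these optimality results are necessary.

Section 2 fixes notation. Section 3 presents the test and a companion $p$-value. Section 4 studies power, Section 5 gives numerical comparisons, and Section 6 discusses limitations. All proofs appear in the supplementary material that follows the references.

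## 2 Background

### 2.1 Fisher Randomization Test for Binary Outcomes

Unit $i=1,\dots,n$ has potential outcomes $Y_i(1),Y_i(0)$, treatment indicator $Z_i$, and observed outcome $y_i=Y_i(Z_i)$. Fisher's sharp null $H_0^{\rm F}$ states that $Y_i(1)=Y_i(0)$ for all $i$. In a completely randomized experiment (CRE), a uniformly chosen set of $n_1\ge1$ units is treated and the other $n_0\ge 1$ are controls. Write $r=n_1/n$ and $q=\max\{r,1-r\}$.

For binary outcomes, let $a$ and $b$ be the numbers of treated and control successes. We call $(a,b)$ the table and $K=a+b$ its margin. Under $H_0^{\rm F}$ the margin is fixed and $a\sim{\rm Hypergeometric}(n,K,n_1)$. We write $\mathbb E_K$ for this expectation.

A test is a function $\phi(a,b)\in[0,1]$ giving the probability of rejection. It has level $\alpha\in(0,1)$ if $\mathbb E_K\phi\le\alpha$ for every $K$. A test that uses unit labels can be averaged over relabelings to take this form. Doing so preserves its level, its privacy, and its power averaged over labelings.

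We measure power against monotone alternatives, in which $Y_i(1)\ge Y_i(0)$ for all $i$. In alternative $(s,m)$, exactly $s$ units succeed under both conditions and $m$ succeed only under treatment. The power of $\phi$ is denoted ${\rm Pow}(\phi;s,m)$. The independent binomial model with $p_1\ge p_0$ is a mixture of these alternatives.

### 2.2 Differential Privacy

A randomized algorithm $\mathcal M$ satisfies $\epsilon$-DP if $\Pr(\mathcal M(y)\in S)\le e^\epsilon\Pr(\mathcal M(y')\in S)$ for all events $S$ and all neighboring $y,y'$. As in Sun and Reiter (2025), the realized assignment $Z^{\rm obs}$ is public, and neighbors differ in one outcome. Thus a test is $\epsilon$-DP when $\phi$ and $1-\phi$ each change by a factor of at most $e^\epsilon$ as $a$ or $b$ changes by one.

The standard Laplace distribution has density $e^{-|x|}/2$, and we denote its distribution function by $F$. If a statistic changes by at most $\epsilon$ between neighbors, adding standard Laplace noise to it satisfies $\epsilon$-DP. This is the Laplace mechanism.

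Sun and Reiter release $(a+\eta_1,b+\eta_0)$, where $\eta_1,\eta_0$ are independent with $\Pr(\eta_i=h)\propto e^{-\epsilon|h|}$ on $\mathbb Z$. We call any possibly randomized function of this pair a *noisy-count test*. Both of their calibrated rules are noisy-count tests, whatever prior or statistic is used.

## 3 An Exact Private Randomization Test

In this section we allow outcomes $y\in[0,1]^n$ and a wider class of designs. Let $\pi_j=\Pr(Z_j=1)\in(0,1)$ and $q=\max_j\max\{\pi_j,1-\pi_j\}$, which agrees with the earlier definition in a CRE.

We assume the following *swap condition*. For each $j$, the conditional laws of $Z$ given $Z_j=1$ and given $Z_j=0$ have a coupling $(Z^1,Z^0)$ in which, apart from unit $j$, the assignment $Z^0$ treats the same units as $Z^1$ plus at most one more. This is a form of the stochastic covering property of Pemantle and Peres (2014).

The condition holds in a CRE: choose $n_1-1$ of the other units uniformly for $Z^1$, and add a uniformly chosen further unit for $Z^0$. The same construction within the stratum of $j$ covers stratified and matched-pair designs. Independent assignment satisfies it with no added unit.

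### 3.1 The Test and Its Privacy Guarantee

Let $T(z,y)=\sum_i z_iy_i$, and let $L$ be noise independent of $Z$. For a rate $\lambda>0$, define the critical value $c(y)$ by
$$
\Pr\{T(Z,y)+L/\lambda>c(y)\}=\alpha, \tag{1}
$$
with $y$ held fixed. Lemma 3.1 bounds the movement of $c(y)$ between neighbors.

**Lemma 3.1.** *Suppose the design satisfies the swap condition, and $L$ has a symmetric log-concave density whose logarithm is 1-Lipschitz. Let $y,y'\in[0,1]^n$ differ only in coordinate $j$, with $\Delta=y_j'-y_j\ge0$. Then $d=c(y')-c(y)$ satisfies*
$$
0\le\lambda d\le\log\{1+\pi_j(e^\lambda-1)\},\qquad
0\le\lambda(\Delta-d)\le\log\{1+(1-\pi_j)(e^\lambda-1)\}.
$$

The expression in these bounds is familiar from privacy amplification by subsampling (e.g., Balle et al., 2018). Here, however, all outcomes are used and the assignment is public.

Our procedure, DP-FRT-Exact, takes $L$ to be standard Laplace and sets
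$$
\lambda=\log\{1+(e^\epsilon-1)/q\}. \tag{2}
$$
It releases
$$
V=T(Z^{\rm obs},y)+L/\lambda-c(y)
$$
and rejects when $V>0$. Neither $c(y)$ nor the noisy statistic is released separately.

For binary outcomes in a CRE, the critical value depends only on $K$, and the test is
$$
\psi(a,b)=F\{\lambda(a-c_K)\},\qquad\text{where } c_K \text{ solves } \mathbb E_K F\{\lambda(a-c_K)\}=\alpha.
$$
Computing it requires solving one monotone equation involving a hypergeometric sum.

**Theorem 3.2.** *Under the swap condition, for every $\epsilon>0$ and $\alpha\in(0,1)$:*

*(a) The release $V$ satisfies $\epsilon$-DP.*

*(b) Under $H_0^{\rm F}$, the rejection probability is exactly $\alpha$ for every $y\in[0,1]^n$.*

*(c) In every CRE with binary outcomes and $\alpha\le1/4$, the test $\psi$ violates $\epsilon$-DP at any rate $\lambda$ larger than (2).*

The noise scale $1/\lambda$ is always below $1/\epsilon$, and it is asymptotic to $q/\epsilon$ as $\epsilon\to0$. In a CRE, $q/\epsilon$ is the Laplace scale needed to release the centered statistic $a-rK$ alone. The calibration of Kim and Schrab (2026), applied to this statistic, uses scale $2q/\epsilon$.

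### 3.2 An Exactly Uniform Private $p$-value

Theorem 3.2 concerns a level chosen in advance. To report all levels at once, we smooth the peak of the Laplace density. Let $w=\min\{1,\sqrt\epsilon\}$, and give $L$ the density proportional to $\exp(-\sqrt{x^2+w^2})$. Let $\lambda$ solve
$$
\min\{2\lambda,\ q\lambda+2\lambda^2e^{2\lambda}/w\}=\epsilon. \tag{3}
$$
With $G_y(t)=\Pr\{T(Z,y)+L/\lambda>t\}$, release $\tilde p=G_y\{T(Z^{\rm obs},y)+L/\lambda\}$.

**Proposition 3.3.** *For binary outcomes under the swap condition, $\tilde p$ satisfies $\epsilon$-DP and is exactly uniform on $(0,1)$ under $H_0^{\rm F}$.*

Again $\lambda\sim\epsilon/q$ as $\epsilon\to0$. Theorem 4.3 shows that $\tilde p$ has the same limiting power as $\psi$ at every level.

## 4 Power and Optimality

We now return to binary outcomes in a CRE. Section 4.1 gives finite-sample results, and Section 4.2 treats large samples.

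### 4.1 Finite-sample Power

With $\lambda$ as in (2), let $\epsilon_*>0$ solve
$$
2\epsilon_*+2\log\cosh(\epsilon_*/2)=\lambda. \tag{4}
$$
Theorem 4.1 compares $\psi$ with all tests that have budget $\epsilon_*$, including tests tailored to the true alternative.

**Theorem 4.1.** *For all $n_1,n_0,\epsilon,\alpha$, every $\epsilon_*$-DP test $\phi$ of level $\alpha$, and every monotone alternative $(s,m)$,*
$$
{\rm Pow}(\psi;s,m)\ge{\rm Pow}(\phi;s,m).
$$
*If $n_1=n_0$, then $\epsilon_*\ge\epsilon-5\epsilon^2/8$.*

The proof uses the single-crossing argument of Awan and Slavković (2018) within each margin, as Awan and Vadhan (2023) do for their semi-private test. The difference is that the dominating test is now private.

Ideally one would take $\epsilon_*=\epsilon$, which would give a uniformly most powerful private test. Proposition 4.2 shows that a loss of order $\epsilon^2$ is unavoidable for every procedure.

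**Proposition 4.2.** *Fix $n_1=n_0\ge2$ and $\alpha<1/2$. There is a constant $C>0$ such that the following holds for all sufficiently small $\epsilon$. Every $\epsilon$-DP test of level $\alpha$ is strictly less powerful, at some monotone alternative, than some $(\epsilon-C\epsilon^2)$-DP test of level $\alpha$.*

### 4.2 Large-sample Power for Any Allocation

In unbalanced designs, (4) gives only $\epsilon_*\sim\epsilon/(2q)$. To obtain a sharp bound, we must also use the privacy constraints between different margins.

Consider a sequence of experiments with $r_n=n_1/n\to r\in(0,1)$, and let $q=\max\{r,1-r\}$. The budgets $\epsilon_n$ are arbitrary subject to $n\epsilon_n\to\infty$. Let $s_n/n\to p\in(0,1)$, and put
$$
\sigma_n^2=nr(1-r)p(1-p),\qquad \omega_n=\sigma_n+1/\epsilon_n .
$$
Assume that
$$
\sigma_n/\omega_n\to v\in[0,1],\qquad r(1-r)m_n/\omega_n\to\mu\in(0,\infty).
$$
Sampling variation dominates when $v=1$, and privacy noise dominates when $v=0$.

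Choose integers $J_n$ with $J_n/\omega_n\to\infty$ and $J_n/n\to0$. Define
$$
{\rm Pow}_j(\phi)={\rm Pow}(\phi;s_n+j,m_n),\qquad
\overline{\rm Pow}(\phi)=\frac1{2J_n+1}\sum_{|j|\le J_n}{\rm Pow}_j(\phi).
$$
These alternatives have the same effect size and nearly the same baseline rate.

Let $N$ be standard normal and $L_1,L_0$ standard Laplace, all independent. Set
$$
X=vN+(1-v)qL_1,\qquad X_{\rm c}=X+(1-v)(1-q)L_0 .
$$
Let $c$ and $c_{\rm c}$ be their upper $\alpha$-quantiles, and define
$$
\beta=\Pr(\mu+X>c),\qquad \beta_{\rm c}=\Pr(\mu+X_{\rm c}>c_{\rm c}).
$$

**Theorem 4.3.** *Under these assumptions:*

*(a) ${\rm Pow}_j(\psi)\to\beta$ uniformly over $|j|\le J_n$. The same holds for the test that rejects when $\tilde p\le\alpha$.*

*(b) Every sequence $\phi_n$ of $\epsilon_n$-DP tests of level $\alpha$ has $\limsup\overline{\rm Pow}(\phi_n)\le\beta$. If $r=1/2$ or $v\in\{0,1\}$, then also $\limsup\max_{|j|\le J_n}{\rm Pow}_j(\phi_n)\le\beta$.*

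*(c) Every sequence $\phi_n$ of noisy-count tests with budget $\epsilon_n$ and level $\alpha$ has $\limsup\overline{\rm Pow}(\phi_n)\le\beta_{\rm c}$. Moreover, $\beta_{\rm c}<\beta$ whenever $v<1$.*

Thus DP-FRT-Exact asymptotically maximizes both average and minimum power over these alternatives. Part (c) locates the inefficiency of noisy-count tests in the release itself: it contributes an extra Laplace variable that no prior or calibration can remove.

Proposition 4.4 shows that averaging is needed in the remaining cases of part (b).

**Proposition 4.4.** *Suppose $r\ne1/2$, $0<v<1$ and $\beta<1-\alpha$. There is a constant $\gamma>0$ such that, for every sequence $\phi_n$ of $\epsilon_n$-DP tests of level $\alpha$, there are another such sequence $\phi_n'$ and indices $|j_n|\le J_n$ with*
$$
\liminf\{{\rm Pow}_{j_n}(\phi_n')-{\rm Pow}_{j_n}(\phi_n)\}\ge\gamma .
$$

For $\alpha<1/2$, a private test that is asymptotically most powerful for every $\mu$, uniformly in $j$, therefore exists exactly when $r=1/2$ or $v\in\{0,1\}$. In those cases DP-FRT-Exact is such a test.

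## 5 Numerical Comparisons

Table 1 evaluates the formulas above for a balanced design. The last three columns give the variance of the noise added to $(a-b)/2$. These variances are $2/\lambda^2$, $1/\{4\sinh^2(\epsilon/2)\}$ and $2/\epsilon^2$, respectively. Their ratio tends to $1:2:4$ as $\epsilon\to0$.

**Table 1.** Noise rate, comparison budget and noise variances when $n_1=n_0$.

| $\epsilon$ | $\lambda$ | $\epsilon_*$ | DP-FRT-Exact | Two noisy counts | Kim–Schrab |
|---|---|---|---|---|---|
| 0.1 | 0.191 | 0.094 | 54.9 | 99.9 | 200 |
| 0.2 | 0.367 | 0.179 | 14.9 | 24.9 | 50 |
| 0.5 | 0.832 | 0.396 | 2.89 | 3.92 | 8 |
| 1 | 1.490 | 0.687 | 0.90 | 0.92 | 2 |

The gap in Theorem 4.3(c) can be large. Take $r=1/2$, $v=0$, $\alpha=0.05$ and $\mu=\log5$. Then $\beta=0.80$. Since $\Pr(L_1+L_0>x)=(2+x)e^{-x}/4$ for $x\ge0$, the corresponding bound for noisy-count tests is $\beta_{\rm c}\approx0.49$.

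## 6 Discussion

A private FRT can use its exact randomization distribution at a cost that is second order in the privacy budget. This removes the need for conservative calibration and for a second noisy count.

The results have limits. The power theorems concern one-sided, monotone alternatives with binary outcomes in a CRE. For bounded outcomes and other designs we prove only privacy and exactness. The reduction in noise is greatest for small $\epsilon$, and the variance advantage over two geometric counts ends slightly above $\epsilon=1$. Our release also does not provide the arm-specific estimates that the noisy counts support. Finally, the order $\epsilon^2$ in Theorem 4.1 is sharp, but we do not claim that the constant $5/8$ is.

# Supplementary Material: Proofs

We use the following symmetry several times. Exchange the two arms, and also exchange successes with failures. This sends $(a,b)$ to $(n_0-b,n_1-a)$, $r$ to $1-r$, and $(s,m)$ to $(n-s-m,m)$. It preserves level, privacy, the test $\psi$ and the class of noisy-count tests.

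## S.1 Proof of Lemma 3.1

Since $T(Z,y)\le T(Z,y')\le T(Z,y)+\Delta$, we have $0\le d\le\Delta$. This gives both lower bounds.

Let $g$ and $\bar G$ be the density and survival function of $L/\lambda$, so that $\log g$ is $\lambda$-Lipschitz. Write $\pi=\pi_j$ and
$$
\delta=\lambda^{-1}\log\{1+\pi(e^\lambda-1)\}\in(0,1).
$$
We first show that, for every $x\in\mathbb R$ and $D\in[0,1]$,
$$
\pi\int_{x+\delta-1}^{x}g\ \le\ (1-\pi)\int_{x-D}^{x-D+\delta}g. \tag{S.1}
$$
If $D=0$ or $D=1$, the two intervals share an endpoint $z$. The left side is then at most $\pi g(z)(e^{\lambda(1-\delta)}-1)/\lambda$, and the right side is at least $(1-\pi)g(z)(1-e^{-\lambda\delta})/\lambda$. These bounds are equal because $e^{\lambda\delta}=1-\pi+\pi e^\lambda$.

As a function of $D$, the right side of (S.1) is a convolution of log-concave functions, and so is log-concave. Its minimum on $[0,1]$ is therefore attained at an endpoint. This proves (S.1).

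Using the coupling in the swap condition, put
$$
U=\sum_{i\ne j}Z^1_iy_i,\qquad D=\sum_{i\ne j}(Z_i^0-Z_i^1)y_i\in[0,1].
$$
Neither depends on $y_j$. The survival function of $T(Z,y)+L/\lambda$ is
$$
G_y(t)=\mathbb E\{\pi\bar G(t-U-y_j)+(1-\pi)\bar G(t-U-D)\}. \tag{S.2}
$$
Set $x=t-U$. Since $y_j\ge0$ and $y_j'\le1$,
$$
G_{y'}(t+\delta)-G_y(t)\le\mathbb E\left\{\pi\int_{x+\delta-1}^xg-(1-\pi)\int_{x-D}^{x-D+\delta}g\right\}\le0 .
$$
Taking $t=c(y)$ gives $d\le\delta$, because $G_{y'}$ is strictly decreasing.

The design $1-Z$ also satisfies the swap condition, with $\pi_j$ replaced by $1-\pi_j$. By symmetry of $L$, its critical value at level $1-\alpha$ is $\sum_iy_i-c(y)$. Applying the bound just proved to this design gives the upper bound on $\Delta-d$. ∎

## S.2 Proof of Theorem 3.2

(a) Take $y,y'$ as in Lemma 3.1. The statistic $\lambda\{T(Z^{\rm obs},y)-c(y)\}$ changes by $-\lambda d$ if $Z_j^{\rm obs}=0$, and by $\lambda(\Delta-d)$ if $Z_j^{\rm obs}=1$. Both changes have magnitude at most $\log\{1+q(e^\lambda-1)\}=\epsilon$. Hence $\lambda V$ is an $\epsilon$-DP Laplace mechanism.

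(b) Under $H_0^{\rm F}$, the vector $y$ does not depend on the assignment. The claim is then (1).

(c) By symmetry, assume $r\ge1/2$, so $q=r$. Consider $\psi$ at an arbitrary rate $\lambda$. Exactness at margins $0$ and $1$ gives
$$
\psi(0,0)=\alpha,\qquad q\psi(1,0)+(1-q)\psi(0,1)=\alpha .
$$
Thus $\psi(1,0)\le\alpha/q\le1/2$. Since $F(x)=e^x/2$ for $x\le0$, it follows that $\psi(1,0)=e^\lambda\psi(0,1)$. Therefore
$$
\psi(0,0)/\psi(0,1)=1+q(e^\lambda-1),
$$
which exceeds $e^\epsilon$ when $\lambda$ exceeds (2). ∎

## S.3 Proof of Proposition 3.3

Uniformity follows from the probability integral transform.

Let $f$ be the density of $L$. It satisfies the assumptions of Lemma 3.1, and $|f'|\le f$. Also $|f''|\le f/w$, because $f''/f=\{(\log f)'\}^2+(\log f)''$ and $-1/w\le(\log f)''\le0$.

Fix $u\in(0,1)$, and let $c(y)$ be the critical value at level $u$. Given the data, the density of $\tilde p$ at $u$ is
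$$
\frac{f[\lambda\{c(y)-T(Z^{\rm obs},y)\}]}{M(y)},\qquad M(y)=\mathbb E f[\lambda\{c(y)-T(Z,y)\}].
$$
Let $y_j=0$, $y_j'=1$, $\pi=\pi_j$ and $d=c(y')-c(y)\in[0,1]$. The logarithms of the numerator and denominator each change by at most $\lambda\max\{d,1-d\}$. The privacy loss is therefore at most $2\lambda$.

For the second bound in (3), Hoeffding's lemma gives $\log\{1+\pi(e^\lambda-1)\}\le\pi\lambda+\lambda^2/8$, and likewise for $1-\pi$. Lemma 3.1 then yields $|d-\pi|\le\lambda/8$. So the log numerator changes by at most $q\lambda+\lambda^2/8$.

For the denominator, put $z=\lambda\{c(y)-U-D\}$, with $U,D$ as in (S.2). Then
$$
\begin{aligned}
M(y)&=\mathbb E\{\pi f(z+\lambda D)+(1-\pi)f(z)\},\\
M(y')&=\mathbb E\{\pi f(z+\lambda(D+d-1))+(1-\pi)f(z+\lambda d)\}.
\end{aligned}
$$
All arguments lie within $\lambda$ of $z$, so both expectations are at least $e^{-\lambda}\mathbb Ef(z)$.

Expand each term about $z$. The linear terms in the difference sum to $\lambda(d-\pi)f'(z)$. Each remainder is at most $\lambda^2e^\lambda f(z)/(2w)$ in magnitude, and their weights sum to at most $2$. Hence
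$$
\left|\log\frac{M(y')}{M(y)}\right|
\le\frac{|M(y')-M(y)|}{\min\{M(y),M(y')\}}
\le e^\lambda\left(\frac{\lambda^2}8+\frac{\lambda^2e^\lambda}{w}\right).
$$
Adding the bound for the numerator gives a privacy loss of at most $q\lambda+2\lambda^2e^{2\lambda}/w$. ∎

## S.4 Proof of Theorem 4.1

For $t\ge0$, let $S_t(u)=F\{F^{-1}(u)+t\}$, with $S_t(0)=0$ and $S_t(1)=1$. This function is increasing. It is concave because $F'(x+t)/F'(x)$ is nonincreasing in $x$. We need two auxiliary facts.

**Lemma S.1.** *If $\phi$ is $\epsilon$-DP and $|a-a'|+|b-b'|\le \ell$ for an integer $\ell\ge1$, then*
$$
\phi(a',b')\le S_t\{\phi(a,b)\},\qquad t=\ell\epsilon+2\log\cosh(\epsilon/2).
$$

*Proof.* One step between neighboring tables raises a rejection probability $u$ to at most
$$
R(u)=\min\{e^\epsilon u,\ 1-e^{-\epsilon}(1-u)\}.
$$
It suffices to show that the $\ell$-fold iterate satisfies $R^\ell\le S_t$.

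Put $u_0=1/(1+e^\epsilon)$. The function $R^\ell$ is piecewise linear, with breakpoints $u_0e^{-i\epsilon}$ for $0\le i<\ell$. Its values there are $1-u_0e^{-(\ell-i-1)\epsilon}$. At each breakpoint $u$,
$$
F^{-1}\{R^\ell(u)\}-F^{-1}(u)=(\ell-1)\epsilon-2\log(2u_0)=t .
$$
Thus $R^\ell$ and $S_t$ agree at the breakpoints and at $0$ and $1$. Concavity of $S_t$ completes the proof. ∎

**Lemma S.2.** *Suppose that on each margin $K$ we have $\mathbb E_K\phi\le\mathbb E_K\phi'$, and there is a feasible $a^*$ with $\phi\ge\phi'$ for $a<a^*$ and $\phi\le\phi'$ for $a>a^*$. Then $\phi'$ is at least as powerful as $\phi$ at every monotone alternative.*

*Proof.* Counting assignments, as in Copas (1973), the probability of $(a,b)$ under $(s,m)$ is
$$
\binom sb\binom m{K-s}\binom{n-s-m}{n_1-a}\Big/\binom n{n_1},\qquad s\le K\le s+m .
$$
Its ratio to the null probability at margin $K$ is
$$
\Lambda_K(a)=\binom m{K-s}\,\frac{\binom s{K-a}}{\binom K{K-a}}\,\frac{\binom{n-s-m}{n_1-a}}{\binom{n-K}{n_1-a}} .
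$$
For $i\le j$, the ratio $\binom ix/\binom jx$ is nonincreasing in $x$. Hence $\Lambda_K$ is nondecreasing in $a$, and
$$
\mathbb E_K\{\Lambda_K(\phi-\phi')\}\le\Lambda_K(a^*)\,\mathbb E_K(\phi-\phi')\le0 .
$$
Summing over $K$ proves the claim. ∎

We now prove the theorem. By Lemma S.1 with $\ell=2$ and (4),
$$
\phi(a+1,b-1)\le S_\lambda\{\phi(a,b)\}.
$$
The test $\psi$ satisfies this relation with equality. So, within a margin, once $\phi\le\psi$ the inequality persists for all larger $a$. Also $\mathbb E_K\phi\le\alpha=\mathbb E_K\psi$. Lemma S.2 gives the power comparison.

If $n_1=n_0$, then $\lambda=\log(2e^\epsilon-1)$. As a function of $\epsilon$, this has value $0$ and slope $2$ at zero, and second derivative $-2e^\epsilon/(2e^\epsilon-1)^2\ge-2$. Hence $2\epsilon-\epsilon^2\le\lambda\le2\epsilon$, and so $\epsilon_*\le\epsilon$. Since $2\log\cosh(x/2)\le x^2/4$, equation (4) gives
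$$
2\epsilon_*\ge\lambda-\epsilon^2/4\ge2\epsilon-5\epsilon^2/4. \qquad ∎
$$

## S.5 Proof of Proposition 4.2

Suppose the claim fails. Then, along a sequence $\epsilon\to0$, there are budgets $\epsilon'=\epsilon-o(\epsilon^2)$ and $\epsilon$-DP tests $\phi$ of level $\alpha$ that dominate all $\epsilon'$-DP tests of level $\alpha$. Such a $\phi$ has positive power, so by privacy it is positive everywhere. Write
$$
\phi(a,b)=\alpha\exp\{\epsilon(a-b)-\epsilon^2u(a,b)\}.
$$
Privacy makes $u$ nondecreasing in $a$ and nonincreasing in $b$. Thus $u(0,n_0)\le u\le u(n_1,0)$.

Under the null, $a-b$ has mean zero and variance $K(n-K)/(n-1)$. Put $\kappa=n^2/\{8(n-1)\}$, which exceeds $1/2$ because $n\ge4$. Then
$$
\max_K\mathbb E_Ke^{\epsilon'(a-b)}=1+\kappa\epsilon^2+o(\epsilon^2).
$$

Consider the competitor $\alpha e^{\epsilon'(a-b)}/\max_K\mathbb E_Ke^{\epsilon'(a-b)}$. It has level $\alpha$, and its neighboring values differ by a factor $e^{\epsilon'}$. For small $\epsilon$ it is below $1/2$ everywhere, so its complement changes by a smaller factor. It is therefore $\epsilon'$-DP.

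Under the alternative $(s,m)=(0,n)$, the table is always $(n_1,0)$. Dominating the competitor there requires $u(n_1,0)\le\kappa+o(1)$. Hence $u\le\kappa'$ everywhere, for some $\kappa'=\kappa+o(1)$.

The function $\phi-\alpha e^{\epsilon(a-b)-\epsilon^2\kappa'}$ is thus nonnegative. By the level constraint, its expectation at margin $K=n/2$ is $o(\epsilon^2)$. The table $(0,n_0)$ has fixed positive probability at that margin, so $u(0,n_0)\ge\kappa-o(1)$. We conclude that $u=\kappa+o(1)$ everywhere.

Under the alternative $(s,m)=(0,1)$, the tables $(0,0)$ and $(1,0)$ are equally likely. The power of $\phi$ is therefore
$$
\alpha\{1+\epsilon/2+(1/4-\kappa)\epsilon^2+o(\epsilon^2)\}.
$$
For DP-FRT-Exact with budget $\epsilon'$, we have $\psi(1,0)\le e^{\epsilon'}\alpha\le1/2$ eventually. The calculation in Section S.2 then gives $\psi(1,0)=\alpha(2-e^{-\epsilon'})$. Its power is
$$
\alpha\{1+\epsilon/2-\epsilon^2/4+o(\epsilon^2)\}.
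$$
This is eventually larger, since $\kappa>1/2$, which is a contradiction. ∎

## S.6 Proof of Theorem 4.3

The proof has five steps: the limiting power of our tests, the endpoint cases of (b), a reduction to one dimension, the rest of (b), and the noisy-count bound. By symmetry, assume $r\le1/2$, so $q=1-r$. Write $W=a-r_nK$ and $K_n=s_n+\lfloor r_nm_n\rfloor$.

**Step 1: part (a).** By the hypergeometric central limit theorem, $W/\omega_n\Rightarrow vN$ under the null along any sequence of margins $K=np+o(n)$.

Under $(s,m_n)$, let $A$ and $H$ count the treated units among the $s$ units that always succeed and the $m_n$ affected units. Then
$$
K=s+H,\qquad W=(A-r_ns)+(1-r_n)H .
$$
Here $H$ has mean $r_nm_n$ and variance $O(\omega_n)$. Hence, along any sequence $s=s_n+j$ with $|j|\le J_n$,
$$
W/\omega_n\Rightarrow\mu+vN,\qquad (K-K_n-j)/\omega_n\to0\ \text{ in probability}. \tag{S.3}
$$

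If $v<1$, then $\epsilon_n\to0$ and $\epsilon_n\omega_n\to1/(1-v)$. Both (2) and (3) give $\lambda\sim\epsilon_n/q$, and the smoothed noise of Section 3.2 converges to standard Laplace noise. If $v=1$, then $\lambda\ge\epsilon_n/2$ gives $\lambda\omega_n\to\infty$, and the noise variables $L$ are tight. In either case,
$$
L/(\lambda\omega_n)\Rightarrow(1-v)qL_1 .
$$
The distribution function of $X$ is continuous and strictly increasing. Thus $(c_K-r_nK)/\omega_n\to c$ along every sequence $K=np+o(n)$. Together with (S.3), this proves (a).

**Step 2: part (b) for $v\in\{0,1\}$.** By Lemma S.2, every test of level $\alpha$ is dominated by the nonprivate randomized Fisher test of size $\alpha$. When $v=1$, the power of that test tends to $\beta$ uniformly in $j$, by Step 1. This proves (b) for $v=1$. It also proves (c) in this case, since $\beta_{\rm c}=\beta$.

From now on let $v<1$, and put $k=1/\{q(1-v)\}$.

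Suppose $v=0$. Under a common assignment, the tables generated by $(s,m_n)$ and by the null $(s,0)$ are at distance $H$. Moreover, $\epsilon_nH\to k\mu$ in probability. For every $t>k\mu$, Lemma S.1 and Jensen's inequality bound the power by $S_t(\alpha)+o(1)$, uniformly in $s$. Since $S_{k\mu}(\alpha)=\beta$, this proves (b) for $v=0$.

**Step 3: averaging over margins.** This step follows the idea of the Hunt–Stein theorem (Lehmann and Romano, 2005, Chapter 8). Define $\Phi_n(x,K)=\phi_n(a,K-a)$, where $a$ is the feasible integer nearest to $r_nK+\omega_nx$. Neighboring values of $\phi_n$ differ by at most $e^{\epsilon_n}-1=O(1/\omega_n)$. So, for a constant $C$,
$$
|\Phi_n(x,K)-\Phi_n(x',K')|\le C\{|x-x'|+(|K-K'|+1)/\omega_n\}. \tag{S.4}
$$
Weak convergence is uniform over uniformly bounded, uniformly Lipschitz functions. Step 1 and (S.4) therefore give, uniformly in $|j|\le J_n$,
$$
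\begin{aligned}
\mathbb E\Phi_n(vN,K_n+j)&\le\alpha+o(1),\\
{\rm Pow}_j(\phi_n)&=\mathbb E\Phi_n(\mu+vN,K_n+j)+o(1).
\end{aligned} \tag{S.5}
$$

Let $\bar\phi_n(x)$ be the average of $\Phi_n(x,K_n+j)$ over $|j|\le J_n$. Pass to a subsequence along which the average power tends to its limit superior. By (S.4) and the Arzelà–Ascoli argument, we may also assume that $\bar\phi_n$ converges pointwise to a Lipschitz function $\bar\phi$. Then $\mathbb E\bar\phi(vN)\le\alpha$, and the limiting average power is $\mathbb E\bar\phi(\mu+vN)$.

**Step 4: part (b) for $0<v<1$.** Fix $x$ and $t>0$, and put $i=\lfloor t\omega_n/(1-r_n)\rfloor$. For $|K-K_n|\le J_n$, the tables corresponding to $(x,K)$ and $(x+t,K+i)$ differ by $i+O(1)$ in $a$ and by $O(1)$ in $b$. Since $i\epsilon_n\to kt$, Lemma S.1 gives
$$
\Phi_n(x+t,K+i)\le S_{kt+o(1)}\{\Phi_n(x,K)\},
$$
uniformly over these $K$. Average over $K$, apply Jensen's inequality, and use $i/J_n\to0$. In the limit,
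$$
\bar\phi(x+t)\le S_{kt}\{\bar\phi(x)\}. \tag{S.6}
$$

The function $\bar\psi(x)=F\{k(x-c)\}$ satisfies (S.6) with equality. It also has $\mathbb E\bar\psi(vN)=\alpha$ and $\mathbb E\bar\psi(\mu+vN)=\beta$. Hence the set $\{\bar\phi\le\bar\psi\}$ is nonempty, and is either $\mathbb R$ or an interval $[x^*,\infty)$. In the first case the power bound is immediate. In the second, let $\Lambda$ be the likelihood ratio of $\mu+vN$ to $vN$, which is increasing. Then
$$
\mathbb E(\bar\phi-\bar\psi)(\mu+vN)\le\Lambda(x^*)\,\mathbb E(\bar\phi-\bar\psi)(vN)\le0 .
$$
This proves the bound on average power.

If $r=1/2$, choose $j_n$ to maximize ${\rm Pow}_j(\phi_n)$, and use $\Phi_n(\cdot,K_n+j_n)$ in place of $\bar\phi_n$. The tables for $(x,K)$ and $(x+t,K)$ are at distance $2t\omega_n+O(1)$, and $2t\omega_n\epsilon_n\to kt$. Thus (S.6) holds without averaging, and the same argument bounds the maximum power.

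**Step 5: part (c) for $v<1$.** Write $\phi_n(a,b)=\mathbb E\chi_n(a+\eta_1,b+\eta_0)$, where $0\le\chi_n\le1$. Extend $\chi_n$ to $\mathbb R^2$ by rounding.

Adding an independent ${\rm Unif}(-1/2,1/2)$ variable to $\eta_i$ gives a density within a factor $e^{O(\epsilon_n)}$ of the density of $L_i/\epsilon_n$. A bounded shift changes the latter density by a factor of the same order. Consequently, for each $x$,
$$
\bar\phi_n(x)=\frac1{2J_n}\int_{K_n-J_n}^{K_n+J_n}\mathbb E\chi_n\left(r_nz+\omega_nx+\frac{L_1}{\epsilon_n},\ (1-r_n)z-\omega_nx+\frac{L_0}{\epsilon_n}\right)dz+o(1).
$$
Adding the two noise terms is the same as shifting $z$ by $(L_1+L_0)/\epsilon_n$ and shifting $x$ by
$$
\xi_n=\{(1-r_n)L_1-r_nL_0\}/(\epsilon_n\omega_n).
$$
Dropping the shift in $z$ changes the expected average by $O\{1/(\epsilon_nJ_n)\}=o(1)$. Hence
$$
\bar\phi_n(x)=\mathbb E\bar\chi_n(x+\xi_n)+o(1)
$$
for some functions $\bar\chi_n:\mathbb R\to[0,1]$.

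The law of $vN+\xi_n$ converges in total variation to that of $X_{\rm c}$. By (S.5), $\bar\chi_n$ is a test of $X_{\rm c}$ against $\mu+X_{\rm c}$ with size at most $\alpha+o(1)$ and power $\overline{\rm Pow}(\phi_n)+o(1)$. The density of $X_{\rm c}$ is log-concave, so threshold tests are most powerful. This gives the bound $\beta_{\rm c}$.

Finally, consider testing $X$ against $\mu+X$. By log-concavity, the largest power at level $\alpha$ is $\beta$. Adding $(1-v)(1-q)L_0$ and thresholding at $c_{\rm c}$ is a randomized test of level $\alpha$ with power $\beta_{\rm c}$. Its rejection probability lies strictly between $0$ and $1$ everywhere. By the necessity part of the Neyman–Pearson lemma, it could be most powerful only if the likelihood ratio were constant almost everywhere. That is impossible since $\mu>0$. Hence $\beta_{\rm c}<\beta$. ∎

## S.7 Proof of Proposition 4.4

Assume $r<1/2$, and keep the notation of Section S.6. The test $\psi$ does not use its full privacy budget on control outcomes. We use the remainder to gain power at one chosen baseline.

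**Step 1: a perturbation in the limit problem.** Let $h_0$ and $h_\mu$ be the probability densities defined by
$$
h_\nu(x)\propto\exp\{-k|x-c|-(x-\nu)^2/(2v^2)\},\qquad \nu\in\{0,\mu\}.
$$
Then
$$
\frac1{h_\nu(c)}=\int e^{-k|t|-t^2/(2v^2)}\cosh\{t(c-\nu)/v^2\}\,dt .
$$
The condition $\beta<1-\alpha$ means $0<\mu<2c$. So $|c-\mu|<c$, and $h_\mu(c)>h_0(c)$.

The distributional second derivative of $h_\nu$ is a bounded function plus a point mass $-2kh_\nu(c)$ at $c$. Let $\rho$ be a smooth, symmetric, compactly supported probability density with its maximum at $0$. Put $u_0(x)=-\rho''(x-c)$. Integration by parts gives
$$
\int h_\nu(x)u_0(x-z)\,dx=2kh_\nu(c)\rho(z)+O(1),
$$
uniformly in $z$ and $\rho$. Fix $\rho$ with $\rho(0)$ sufficiently large. There is then a constant $B>0$ such that $u=u_0-B$ satisfies
$$
\sup_z\int h_0(x)u(x-z)\,dx<0<\int h_\mu(x)u(x)\,dx .
$$

Define $\Gamma(x,z)=F\{k(x-c)+\theta u(x-z)\}$. Since $F'$ is Lipschitz and $u$ is bounded,
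$$
\mathbb E\Gamma(\nu+vN,z)=\mathbb E\bar\psi(\nu+vN)+\theta C_\nu\int h_\nu(x)u(x-z)\,dx+O(\theta^2),
$$
uniformly in $z$, with constants $C_\nu>0$. We can therefore fix $\theta>0$ so small that
$$
\sup_z\mathbb E\Gamma(vN,z)<\alpha,\qquad
\gamma:=\mathbb E\Gamma(\mu+vN,0)-\beta>0,\qquad
\theta\|u'\|_\infty<1-r/q. \tag{S.7}
$$

**Step 2: the competing test.** Choose $j_n$ with ${\rm Pow}_{j_n}(\phi_n)\le\overline{\rm Pow}(\phi_n)$. By Theorem 4.3(b), this power is at most $\beta+o(1)$. Put $K_n'=K_n+j_n$ and
$$
\phi_n'(a,b)=F\left[\lambda(a-c_K)+\theta u\left\{\frac{(1-r_n)K_n'-b}{\omega_n}\right\}\right].
$$
The argument of $u$ equals $W/\omega_n-z_n$, where $z_n=(1-r_n)(K-K_n')/\omega_n$. By Step 1 of Section S.6, ${\rm Pow}_{j_n}(\phi_n')\to\beta+\gamma$.

**Step 3: privacy and level.** Changing a treated outcome leaves $b$ fixed. It therefore changes the argument of $F$ by at most $\epsilon_n$, as in Section S.2. By Lemma 3.1, changing a control outcome changes that argument by at most
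$$
\log\{1+r_n(e^\lambda-1)\}+\theta\|u'\|_\infty/\omega_n
\le\{r/q+\theta\|u'\|_\infty+o(1)\}\epsilon_n .
$$
By (S.7), $\phi_n'$ is $\epsilon_n$-DP for all large $n$.

Suppose its size exceeds $\alpha$ at some margin for infinitely many $n$. Pass to a subsequence of these margins on which $z_n\to z\in[-\infty,\infty]$. If $z$ is finite, the size tends to $\mathbb E\Gamma(vN,z)<\alpha$, which is a contradiction.

Suppose instead that $z$ is infinite. At every margin, $W$ has mean zero and variance $O(n)=O(\omega_n^2)$. Hence the term $u\{\cdot\}$ equals $-B$ with probability tending to one. The variables $Q_n=\lambda(a-c_K)$ have bounded variance and satisfy $\mathbb E_KF(Q_n)=\alpha$, so they are tight. The size is $\mathbb E_KF(Q_n-\theta B)+o(1)$, whose limit superior is strictly below $\alpha$. This is again a contradiction.

Thus $\phi_n'$ has level $\alpha$ for all large $n$. Taking $\phi_n'=\psi$ for the finitely many remaining $n$ completes the proof. ∎
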